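\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Act}{Act}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\oD}{\overline{D}}

\begin{document}
\title[Subgroup growth of right-angled Artin groups]{The asymptotic number of finite index subgroups of a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subgroup growth, right-angled Artin groups, commuting permutations, random covers, Zykov's inequality}

\begin{abstract}
Let $\Gamma$ be a finite graph with independence number $\alpha\geq 2$, and let $A_\Gamma$ be the corresponding right-angled Artin group. Baik, Petri and Raimbault proved that $A_\Gamma$ has $(n!)^{\alpha-1+o(1)}$ subgroups of index $n$. We determine this number up to a factor $1+o(1)$, for every $\Gamma$. The answer is governed by the induced subgraphs of $\Gamma$ which are disjoint unions of $\alpha$ cliques with lexicographically largest sizes. Namely, we prove that almost every action of $A_\Gamma$ on $n$ points factors through the free product of free abelian groups defined by one of these subgraphs. As a consequence we find the limit law of a random subgroup of index $n$, and the limits of all its normalized Betti numbers.
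\end{abstract}
\maketitle

\section{Introduction}
\subsection{Preliminaries and statement of the problem}
A finitely generated group $G$ has a finite number $s_n(G)$ of subgroups of index $n$. The behaviour of this sequence is the subject of the theory of subgroup growth, see Lubotzky and Segal \cite{LS}. Write $[n]=\{1,\ldots,n\}$, and let $S(n)$ be the symmetric group. Since $(n-1)!\,s_n(G)$ is the number of transitive actions of $G$ on $[n]$, the problem is closely tied to that of computing
$$
h_n(G)=|\Hom(G,S(n))|.
$$
For the free group $F_r$ with $r\geq2$ almost all actions are transitive, and $s_n(F_r)\sim n\,(n!)^{r-1}$. Asymptotic formulas of the same precision are known for free products of finite groups (M\"uller \cite{Muller}), for surface groups (M\"uller and Puchta \cite{MP}), for Fuchsian groups (Liebeck and Shalev \cite{LiSh}), and for torus knot groups (Baker and Petri \cite{BP}). In all these cases one starts from a closed expression for $h_n(G)$.

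Let $\Gamma$ be a finite simple graph with a nonempty vertex set $V$. The \textit{right-angled Artin group} of $\Gamma$ is
$$
A_\Gamma=\langle\, u\in V\mid uw=wu\ \text{if $u$ and $w$ are adjacent}\,\rangle .
$$
Thus $h_n(A_\Gamma)$ is the number of tuples of permutations in which prescribed pairs commute. Denote by $\alpha$ the independence number of $\Gamma$. Baik, Petri and Raimbault \cite{BPR} proved that
\begin{equation}\label{BPRlimit}
\lim_{n\to\infty}\frac{\log s_n(A_\Gamma)}{n\log n}=\alpha-1 .
\end{equation}
This leaves a factor $n^{o(n)}$ undetermined, and it does not say what a typical subgroup of index $n$ looks like. The problem solved in this paper is to find $s_n(A_\Gamma)$ up to a factor $1+o(1)$, and to describe a typical subgroup. If $\alpha=1$, then $A_\Gamma$ is free abelian and $s_n$ is given by the classical formula (\ref{ak}), so the case of interest is $\alpha\geq2$.

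\subsection{Summary of results}
\subsubsection{The asymptotic formula}
Consider the sets $U\subseteq V$ which induce a disjoint union of exactly $\alpha$ cliques, and list the sizes of these cliques in decreasing order. Call $U$ \textit{optimal} if its list $k_1\geq\ldots\geq k_\alpha$ is lexicographically largest. Let $\nu$ be the number of optimal sets, and set $N_k(n)=h_n(\Z^k)/n!$. Theorem \ref{MAIN} states that for every graph with $\alpha\geq 2$
\begin{equation}\label{introformula}
s_n(A_\Gamma)\sim \nu\, n\,(n!)^{\alpha-1}N_{k_1}(n)\cdots N_{k_\alpha}(n).
\end{equation}
Here $N_1(n)=1$, $N_2(n)$ is the partition function $p(n)$, and asymptotic formulas for all $N_k(n)$ are known \cite{BFH}. For example, the cycle of length $2j\geq4$ gives $s_n\sim 2n\,(n!)^{j-1}$, while the cycle of length $2j+1\geq 5$ gives
$$
s_n\sim\frac{2j+1}{4\sqrt3}\,(n!)^{j-1}e^{\pi\sqrt{2n/3}}.
$$

\subsubsection{Random subgroups}
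Killing the generators outside an optimal set $U$ defines a retraction
$$
r_U:\;A_\Gamma\longrightarrow \Z^{k_1}\ast\cdots\ast\Z^{k_\alpha}.
$$
We show that almost every subgroup of index $n$ is pulled back along one of these retractions. Theorem \ref{LIMIT} deduces that a uniformly random subgroup of index $n$ converges in law to $\ker r_U$, with $U$ uniform among the optimal sets. Theorem \ref{BETTI} gives the limits of its normalized Betti numbers.

\subsubsection{Regular and singular actions}
We call an action regular if the generators moving any given point induce a disjoint union of cliques. The regular actions are counted in Section \ref{SecRegular} by an explicit sum, whose dominant terms are located by Zykov's inequality. The main difficulty is to show that the remaining actions are negligible (Theorem \ref{SINGULAR}), since no loss depending on $n$ can be afforded. In Section \ref{SecSingular} we cut such an action into orbits of abelian subgroups, and encode the way in which they are glued. All losses in this encoding are controlled by the number of points where regularity fails.

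\subsection{Remarks on related works}
\subsubsection{}
The closest earlier result is (\ref{BPRlimit}). It follows from (\ref{introformula}), and we do not use it. The same paper \cite{BPR} studies right-angled Coxeter groups, which are not considered here.

\subsubsection{}
The generating function for $N_k(n)$ appears in Bryan and Fulman \cite{BF}. The asymptotics of these numbers are due to Hardy and Ramanujan for $k=2$, and to Bringmann, Franke and Heim \cite{BFH} in general. They give (\ref{introformula}) directly when $\Gamma$ is itself a disjoint union of cliques.

\subsubsection{}
Local limits of random subgroups were found for surface groups by Magee and Puder \cite{MaPu}, for free products by Puder and Zimhoni \cite{PZ}, and for torus knot groups by Baker and Petri \cite{BP}. The last paper already shows the phenomenon that a typical action factors through a free product which is a proper quotient.

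\subsubsection{}
Three known ideas enter our proof. Lemma \ref{ZYKOV} is the weighted form of Zykov's theorem \cite{Zykov}, and we prove it by the usual Lagrange multiplier argument. Recovering most edges of a Schreier graph from commutation relations is a standard device in the theory of cost, see Gaboriau \cite{Gab} and Ab\'ert, Gelander and Nikolov \cite{AGN}. Finally, the pointers in Section \ref{SecEncoding} are defined by deleting points from cycles, which is the canonical projection of Kerov, Olshanski and Vershik \cite{KOV}.

\section{Actions of free abelian groups}
Throughout the paper $v=|V|$. The letter $c$ denotes positive constants which depend only on $\Gamma$ (in this Section, only on $k$), and which may change from line to line.

\subsection{Generating functions}
Let $a_k(j)$ be the number of subgroups of index $j$ in $\Z^k$. The Hermite normal form gives
\begin{equation}\label{ak}
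a_k(j)=\sum_{d_1\cdots d_k=j}d_2d_3^2\cdots d_k^{k-1}.
\end{equation}
Hence $a_k(j)\leq j^{k-1+o(1)}$ and $\sum_{j\leq J}a_k(j)\leq cJ^k$. Let $b_k(j)$ count those subgroups of index $j$ which contain no standard basis vector. Set $\bar b_k(1)=1$, and $\bar b_k(j)=b_k(j)$ for $j\geq2$. The kernels of the maps $\Z^k\to\Z/j$ sending the first basis vector to $1$ and the others to nonzero elements show that
\begin{equation}\label{blower}
(j-1)^{k-1}\leq\bar b_k(j)\leq a_k(j),\qquad j\geq 2.
\end{equation}

Let $m!\,D_k(m)$ be the number of actions of $\Z^k$ on $[m]$ in which no basis vector has a fixed point. By the exponential formula,
$$
\mathcal N_k(q)=\sum_{m\geq0} N_k(m)q^m=\exp\sum_{j\geq1}\frac{a_k(j)}{j}q^j,\qquad
\mathcal D_k(q)=\sum_{m\geq0} D_k(m)q^m=\exp\sum_{j\geq1}\frac{b_k(j)}{j}q^j.
$$
Define $\oD_k(m)$ as the coefficient of $q^m$ in $\overline{\mathcal D}_k(q)=e^q\mathcal D_k(q)$. Differentiation gives
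\begin{equation}\label{rec}
m\oD_k(m)=\sum_{j=1}^m\bar b_k(j)\oD_k(m-j),\qquad mN_k(m)=\sum_{j=1}^m a_k(j)N_k(m-j).
\end{equation}
Sorting the orbits by the set of basis vectors acting nontrivially, we obtain
\begin{equation}\label{sorting}
e^q\prod_{\emptyset\neq C\subseteq[k]}\mathcal D_{|C|}(q)=\mathcal N_k(q).
\end{equation}

\subsection{Estimates}
We use only the following weak form of the asymptotics in \cite{BFH}.
\begin{thm}\label{BFHthm}
For every $k\geq2$ there is $\gamma_k>0$ such that $\log N_k(m)\sim\gamma_k m^{1-1/k}$ as $m\to\infty$.
\end{thm}

\begin{lem}\label{ABELIAN}
(a) We have $D_k(m)\leq\oD_k(m)\leq N_k(m)$, and the last two sequences are nondecreasing in $m$.\\
(b) We have $\oD_k(m+1)\leq c\,\oD_k(m)$.\\
(c) Fix $g\in\Z^k\setminus\{0\}$ and $\eta>0$. There is $c_\eta$ such that the total number of fixed points of $g$ in the $m!\,D_k(m)$ actions above is at most $(\eta m+c_\eta)\,m!\,\oD_k(m)$. The total over all actions of $\Z^k$ on $[m]$ is at most $(\eta m+c_\eta)\,m!\,N_k(m)$.
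\end{lem}
\begin{proof}
(a) The inequalities follow from $b_k\leq\bar b_k\leq a_k$. Since $\bar b_k\geq1$, the series $(1-q)\overline{\mathcal D}_k(q)$ and $(1-q)\mathcal N_k(q)$ have nonnegative coefficients.

(b) By (\ref{blower}), $\sum_{j\leq J}\bar b_k(j+1)\leq c\sum_{j\leq J}\bar b_k(j)$ for all $J$. The numbers $\oD_k(m-j)$ do not increase with $j$, so summation by parts and (\ref{rec}) give
$$
(m+1)\oD_k(m+1)=\oD_k(m)+\sum_{j=1}^m\bar b_k(j+1)\oD_k(m-j)\leq(1+cm)\oD_k(m).
$$

(c) Let $a^g(j)$ be the number of subgroups of index $j$ containing $g$. We claim that $a^g(j)=o(\bar b_k(j))$. For $k=1$ this is clear. For $k\geq2$ change the basis so that $g=\ell e_1$. A subgroup containing $g$ meets $\Z e_1$ in $d\Z e_1$, where $d$ divides $\ell$. It is determined by its projection to $\Z^{k-1}$ and a homomorphism from this projection to $\Z/d$. Thus
$$
a^g(j)\leq\sum_{d\mid\gcd(\ell,j)}d^{k-1}a_{k-1}(j/d)\leq j^{k-2+o(1)},
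$$
and the claim follows from (\ref{blower}). Sorting the fixed points by their stabilizers, we bound the two totals by $m!\sum_j a^g(j)\oD_k(m-j)$ and $m!\sum_j a^g(j)N_k(m-j)$. Now use (a) for bounded $j$, and (\ref{rec}) for large $j$.
\end{proof}

\section{Clusters and tori}
\subsection{Clusters}
We identify subsets of $V$ with the subgraphs they induce. Cliques are nonempty unless stated otherwise. The set $N[u]$ consists of $u$ and its neighbours.
\begin{defn}
A \textit{cluster} is a subset of $V$ all of whose connected components are cliques. It is \textit{full} if it has $\alpha$ components. A full cluster is \textit{optimal} if the decreasing list of its component sizes is lexicographically largest.
\end{defn}
As before, $k_1\geq\ldots\geq k_\alpha$ is this list, and $\nu$ is the number of optimal clusters. Set
$$
M_n=(n!)^\alpha N_{k_1}(n)\cdots N_{k_\alpha}(n).
$$
Suppose that a full cluster with component sizes $l_1,\ldots,l_\alpha$ is not optimal. After the entries common to the two lists are cancelled, the largest remaining entry is one of the $k_i$. Therefore Theorem \ref{BFHthm} gives
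\begin{equation}\label{nonoptimal}
(n!)^\alpha N_{l_1}(n)\cdots N_{l_\alpha}(n)=o(M_n).
\end{equation}
Since $n!/(n-t)!\geq(n/e)^t$, Lemma \ref{ABELIAN}(a) gives
\begin{equation}\label{Mshift}
M_{n-t}\leq(e/n)^{\alpha t}M_n,\qquad 0\leq t\leq n.
\end{equation}

\subsection{Tori}
An action of $A_\Gamma$ on $[n]$ is a tuple $\sigma=(\sigma_u)_{u\in V}$ of permutations in which adjacent vertices commute. It is \textit{supported on} $U$ if $\sigma_u=1$ for $u\notin U$. For $x\in[n]$ set
$$
\Act(x)=\{u\in V:\sigma_ux\neq x\}.
$$
The following observation is used throughout: if $w\in N[u]$, then the cycles of $\sigma_w$ through $x$ and through $\sigma_ux$ have the same length. In particular, $\Act(x)\cap N[u]$ is constant along each cycle of $\sigma_u$.

\begin{defn}
A \textit{torus} of $\sigma$ is a pair $(C,O)$, where $C$ is a maximal clique of $\Act(x)$ for some $x$, and $O$ is the orbit of $x$ under $\Z^C=\langle u:u\in C\rangle$. A point $x$ is \textit{regular} if $\Act(x)$ is a cluster, and \textit{singular} otherwise. An action is \textit{regular} if all its points are regular, and \textit{singular} otherwise.
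\end{defn}
By the observation above, $C$ is a maximal clique of $\Act(y)$ for every $y\in O$. Every pair $x,\sigma_ux$ of distinct points lies in a torus whose clique contains $u$. Hence $\sigma$ is determined by its tori, taken with their $\Z^C$-actions.

\section{Regular actions}\label{SecRegular}
\subsection{The sum over multiplicities}
Let $\mathcal C$ be the set of cliques of $\Gamma$. Two cliques are \textit{compatible} if they are disjoint and no edge joins them. At most $\alpha$ cliques can be pairwise compatible. For $\mm=(m_C)\in\Z_{\geq0}^{\mathcal C}$, let $\Phi_n(\mm)$ be the number of families of injections $[m_C]\to[n]$, $C\in\mathcal C$, such that distinct incompatible cliques have disjoint images. We refer to the elements of $[m_C]$ as \textit{tokens} with clique $C$. Set
$$
W(\mm)=\prod_{C\in\mathcal C}\oD_{|C|}(m_C).
$$
The tori through a regular point have pairwise compatible cliques. Hence the number of regular actions in which the tori with clique $C$ cover $m_C$ points, for each $C$, is at most $\Phi_n(\mm)W(\mm)$. Call $\mm$ \textit{pure} if some optimal cluster contains every $C$ with $m_C>0$.

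\begin{thm}\label{REGULAR}
For all $n\geq0$ we have $\sum_{\mm}\Phi_n(\mm)W(\mm)\leq cM_n$. The vectors $\mm$ which are not pure contribute $o(M_n)$ to this sum.
\end{thm}
The proof is given in Section \ref{ProofRegular}. We first locate the dominant values of $\mm/n$, and then estimate $\Phi_n$ near them.

\subsection{Zykov's inequality}
For $\zz=(z_C)$ with $z_C\geq0$, set $|\zz|=\sum_Cz_C$. Let $Z_j(\zz)$ be the sum of $z_{C_1}\cdots z_{C_j}$ over all sets of $j$ pairwise compatible cliques.
\begin{lem}\label{ZYKOV}
We have $e^{\alpha-|\zz|}Z_\alpha(\zz)\leq1$. If equality holds, then the support of $\zz$ splits into sets $\mathcal B_1,\ldots,\mathcal B_\alpha$, each of total weight $1$, and two cliques of the support are compatible exactly when they lie in different sets.
\end{lem}
\begin{proof}
We have $(|\zz|/\alpha)^\alpha\leq e^{|\zz|-\alpha}$, with equality only for $|\zz|=\alpha$. It remains to prove $Z_\alpha(\zz)\leq(|\zz|/\alpha)^\alpha$, and to study equality. We do this by induction on $\alpha$, for any compatibility relation without $\alpha+1$ pairwise compatible elements. The case $\alpha=1$ is trivial.

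Let $\zz$ maximize $Z_\alpha$ on the simplex $|\zz|=\alpha$, and assume that the maximum $Z$ is at least $1$. The partial derivatives along the support coincide, and by Euler's identity they equal $Z$. By the induction hypothesis, the elements compatible with any $C$ in the support have total weight at least $(\alpha-1)Z^{1/(\alpha-1)}$. Take pairwise compatible $E_1,\ldots,E_\alpha$ in the support. No element is compatible with all of them, so the $\alpha$ corresponding weights sum to at most $(\alpha-1)\alpha$. Hence $Z=1$, and the sets $\mathcal B_i$ of elements of the support incompatible with $E_i$ partition the support and have weight $1$. Any $C\in\mathcal B_i$ can replace $E_i$ in this argument without changing the other sets $\mathcal B_j$. Thus $\mathcal B_i$ is also the set of elements of the support incompatible with $C$.
\end{proof}

\subsection{An estimate near a maximizer}
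Fix $\zz$ for which equality holds in Lemma \ref{ZYKOV}. Let $C_i$ be the union of the members of $\mathcal B_i$. Let $K_i\supseteq C_i$ be the set of vertices which neither belong to nor have a neighbour in $\bigcup_{j\neq i}C_j$. Since $\Gamma$ has no $\alpha+1$ independent vertices, the $K_i$ are pairwise disjoint cliques. Thus $C_1\cup\ldots\cup C_\alpha$ is a full cluster, and it remains so when one $C_i$ is replaced by $K_i$.

Call a clique, or a token with this clique, \textit{inner of class $i$} if the clique is contained in $K_i$, and \textit{outer} if it is contained in no $K_i$. For an outer clique $E$, let $p_j(E)$ be the weight of the members of $\mathcal B_j$ compatible with $E$. For $0<\delta\leq1/2$ set
$$
\theta_{E,i}=\sqrt{8\delta}+\prod_{j\neq i}\bigl(p_j(E)+2\delta\bigr),\qquad \theta_E=\sum_{i=1}^\alpha\theta_{E,i}.
$$
Some $p_i(E)$ vanishes, because $\alpha+1$ cliques cannot be pairwise compatible. The other $p_j(E)$ are not all equal to $1$, because $E\not\subseteq K_i$. Hence $\theta_E<1$ for all small $\delta$.

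\begin{lem}\label{LOCAL}
Suppose that $\sum_C|m_C-nz_C|\leq\delta n$. Then
$$
\Phi_n(\mm)\leq(n!)^\alpha\sum_{\iota}\ \prod_{i=1}^\alpha\frac1{f_i!}\prod_{T}\theta_{E(T),\iota(T)}.
$$
Here $T$ runs over the outer tokens, $E(T)$ is the clique of $T$, and $\iota$ runs over the assignments of classes to the outer tokens. The total number of tokens of class $i$ is denoted by $n-f_i$, and the terms with some $f_i<0$ are omitted.
\end{lem}
\begin{proof}
In a family counted by $\Phi_n(\mm)$ each point carries at most $\alpha$ tokens, and its inner tokens have distinct classes. So for some $\iota$ the tokens of each class occupy distinct points. Fix $\iota$, and place the $\alpha$ classes by independent uniform injections. There are $\prod_in!/f_i!$ placements. It suffices to bound by $\prod_T\theta_{E(T),\iota(T)}$ the probability that every outer token is compatible with the inner tokens at its point.

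There are at most $\delta n$ outer tokens. Place them first, one at a time. Each lands on an already used point with conditional probability at most $2\delta$. Let $J$ be the set of outer tokens sharing their point with another outer token. At least half of these landed on a used point. So $J$ equals a given set of size $j$ with probability at most $2^j(2\delta)^{j/2}=(8\delta)^{j/2}$.

Next take the outer tokens $T\notin J$ in turn, and reveal the inner tokens at the point of $T$. Let $j\neq\iota(T)$. At least $(1-p_j(E(T))-\delta)n$ inner tokens of class $j$ are incompatible with $T$, and at most $\delta n$ of them have been revealed. Each of the others is at this point with conditional probability at least $1/n$. So class $j$ causes no conflict with conditional probability at most $p_j(E(T))+2\delta$. Multiplying over $j$ and $T$, and summing over $J$, we get the required bound.
\end{proof}

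\subsection{Proof of Theorem \ref{REGULAR}}\label{ProofRegular}
It is enough to consider large $n$. Fix $\zz$ as above, and call the vectors $\mm$ in Lemma \ref{LOCAL} \textit{close to} $\zz$. Multiply the bound of that lemma by $W(\mm)$, and sum first over the multiplicities of the inner cliques. Class $i$ contributes a part of a coefficient, of degree at most $n$, of the series
$$
e^q\prod_{\emptyset\neq C\subseteq K_i}\overline{\mathcal D}_{|C|}(q)=e^{(2^{k}-1)q}\,\mathcal N_{k}(q),\qquad k=|K_i|,
$$
see (\ref{sorting}). Let $\beta_i$ be the maximum of this contribution over the outer data. By Lemma \ref{ABELIAN}(a),
\begin{equation}\label{beta1}
\beta_i\leq c\,N_{|K_i|}(n).
\end{equation}
If $z_{K_i}<1$, then $k=|K_i|\geq2$. The contribution has polynomially many terms, and in each of them $m_{K_i}\leq(z_{K_i}+\delta)n$. All the other cliques involved have fewer than $k$ vertices. So Theorem \ref{BFHthm} gives
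\begin{equation}\label{beta2}
\log\beta_i\leq\bigl(\gamma_k(z_{K_i}+\delta)^{1-1/k}+o(1)\bigr)n^{1-1/k}.
\end{equation}
Now sum over $\iota$ and over the outer multiplicities. The vectors close to $\zz$ contribute at most
\begin{equation}\label{closebound}
(n!)^\alpha\beta_1\cdots\beta_\alpha\prod_{E\ \mathrm{outer}}\overline{\mathcal D}_{|E|}(\theta_E).
\end{equation}
The last product is a finite constant for small $\delta$, since $\theta_E<1$. There are three cases.

\textit{Case 1: $K_i\neq C_i$ for some $i$.} For these indices $z_{K_i}=0$. Let $k$ be the largest of the corresponding sizes $|K_i|$. If $\alpha\sqrt\delta<1$, then by (\ref{beta2}) the product of the corresponding $\beta_i$ is $o(N_k(n))$. Use (\ref{beta1}) for the other indices, and compare with the full cluster in which one $C_i$ is enlarged to size $k$. We find that (\ref{closebound}) is $o(M_n)$.

\textit{Case 2: all $K_i=C_i$, and either $\bigcup C_i$ is not optimal or some $z_{C_i}<1$.} For small $\delta$, (\ref{closebound}) is $o(M_n)$ by (\ref{nonoptimal}), (\ref{beta1}) and (\ref{beta2}).

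\textit{Case 3: all $K_i=C_i$, the cluster $\bigcup C_i$ is optimal, and all $z_{C_i}=1$.} There are $\nu$ such points $\zz$. Here $p_j(E)\in\{0,1\}$, so $\theta_E\leq c\sqrt\delta$. The vectors without outer tokens are pure, and they contribute at most $cM_n$. For the other vectors we may subtract $1$ from the last product in (\ref{closebound}), so they contribute at most $c\sqrt\delta M_n$.

The maximizers form a compact subset of $[0,1]^{\mathcal C}$. Cover it by finitely many open balls of the radii $\delta$ just chosen, where in Case 3 the radius is as small as we please. It remains to treat the vectors $\mm$ for which $\mm/n\in[0,1]^{\mathcal C}$ lies outside these balls. The number $\Phi_n(\mm)/\prod m_C!$ is the coefficient of $\prod z_C^{m_C}$ in $(1+Z_1+\ldots+Z_\alpha)^n$. Evaluating this polynomial at $\mm$ and using Stirling's formula, we get
$$
\Phi_n(\mm)\leq n^c(n!)^\alpha\Bigl(e^{\alpha-|\mm|/n}\bigl(Z_\alpha(\mm/n)+c/n\bigr)\Bigr)^n.
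$$
By Lemma \ref{ZYKOV} and compactness, the last factor is exponentially small, uniformly outside the balls. Since $W(\mm)\leq e^{o(n)}$, and there are polynomially many vectors, their contribution is $o(M_n)$. \qed

\section{Singular actions}\label{SecSingular}
\begin{thm}\label{SINGULAR}
The number of singular actions of $A_\Gamma$ on $[n]$ is $o(M_n)$.
\end{thm}
The plan of the proof is as follows. We enlarge the singular set to a set $\Omega$ of comparable size $t$, and detach the tori from $\Omega$. What remains is counted by Theorem \ref{REGULAR} on $n-t$ points. To restore the action we must say where the detached points lie in the tori (Lemma \ref{COMPONENTS}), and how they are glued (Lemma \ref{ENCODING}).

We may assume that $\alpha\geq2$, since otherwise there are no singular points. Fix constants $\varepsilon_0$, $\varepsilon$ and integers $R$, $L$ such that
\begin{equation}\label{constants}
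\varepsilon_0=\frac{2^{-17v}}{8v},\qquad R\geq\frac{4v2^v}{\varepsilon_0},\qquad L\geq\frac{4v(2R)^v}{\varepsilon_0},\qquad\varepsilon=\frac{\varepsilon_0}{2(2R)^v}.
\end{equation}

\subsection{Cutting an action}
Let $\sigma$ be an action whose set $S$ of singular points is nonempty. A vertex $u\in\Act(x)$ is \textit{long at $x$} if the cycle of $\sigma_u$ through $x$ has length greater than $R$, and \textit{short at $x$} otherwise. It is \textit{simplicial at $x$} if it lies in only one maximal clique of $\Act(x)$. If $u$ is not simplicial at $x$, then it has two nonadjacent neighbours in $\Act(x)$. These are active along the whole cycle of $\sigma_u$ through $x$, so this cycle lies in $S$.

Let $\sigma_u^\circ$ be the product of the cycles of $\sigma_u$ of length at most $R$. These permutations again form an action. Let $\Omega_u$ be the set of points at which $u$ is short, and whose orbit under $\langle\sigma_w^\circ:w\in N[u]\rangle$ meets $S$. Define $\tau_u$ to be $\sigma_u$ on $\Omega_u$, and the identity elsewhere. If $u$ and $w$ are adjacent, then $\tau_u$ commutes with $\sigma_w^\circ$ and preserves $\Omega_w$, so it commutes with $\tau_w$. Thus $\tau=(\tau_u)$ is an action of $A_\Gamma$ on the set
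$$
\Omega=S\cup\bigcup_{u\in V}\Omega_u,\qquad t=|\Omega|.
$$

\begin{lem}\label{OMEGA}
Let $y\in\Omega_u\setminus S$, and let $(C,O)$ be the torus through $y$ with $u\in C$. Then $y$ is joined to $S$ by a path in $O\cap\Omega_u$ which uses only short generators from $C$. Consequently, $t\leq(2R)^v|S|$.
\end{lem}
\begin{proof}
Take a shortest path from $y$ to $S$ with steps $(\sigma_w^\circ)^{\pm1}$, $w\in N[u]$. It lies in $\Omega_u$, and all its points but the last are regular. At a regular point of $O$ the clique $C$ is a component of the active set, so every active $w\in N[u]$ belongs to $C$. By induction the path stays in $O$. For the last claim, note that a point of $S$ lies in at most $2^v$ tori, and that in each of them its orbit under the short generators has at most $R^v$ points.
\end{proof}

Call a torus \textit{small} if it meets $S$ and all the vertices of its clique are short. On a small torus $\sigma_u=\tau_u$ for all $u$ in the clique. Let $X_C$ be the disjoint union of the tori with clique $C$ which are not small, regarded as an abstract $\Z^C$-set. Set $X=\bigsqcup_CX_C$, let $\pi:X\to[n]$ be the natural map, and put $\Delta=\pi^{-1}(\Omega)$. The map $\pi$ is injective on each $X_C$, so $|X_C|\leq n$ and $|\Delta|\leq2^vt$. We write $x_C$ for the preimage of $x$ in $X_C$, when it exists. The action $\sigma$ is determined by $X$, $\pi$ and $\tau$.

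\subsection{The components of $\Delta$}
Join two points of $\Delta\cap X_C$ if a generator from $C$ maps one to the other. Let $\kappa$ be the number of connected components of the resulting graph on $\Delta$. Let $\xi(X)$ be the number of points of $X$ which lie on a cycle of length $2$ of some generator of their clique.

\begin{lem}\label{COMPONENTS}
We have $\kappa\leq(\alpha-1)t$. If equality holds, then $\Delta$ contains a point counted by $\xi(X)$.
\end{lem}
\begin{proof}
Each component distributes a unit charge over $\Omega$. If its image under $\pi$ meets $S$, it divides the charge equally among the singular points of the image. Otherwise it gives the charge to one point of the image. We show that every point receives at most $\alpha-1$.

A point of $\Omega\setminus S$ lies in at most $\alpha$ tori. By Lemma \ref{OMEGA}, one of them is small or joins the point to $S$ inside $\Omega$, and this torus gives it no charge.

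Let $x\in S$. A component of $\Act(x)$ which is a clique contributes at most $1$. Let $K$ be a component which is not a clique, and let $\alpha(K)\geq2$ be its independence number. At least one such component exists, so it is enough to show that the maximal cliques $C$ of $K$ contribute at most $\alpha(K)-1$ in total. Only the cliques containing a long vertex can contribute, and they are of two kinds.

If $C$ contains a long vertex which is not simplicial, then the corresponding cycle lies in $S$, and $C$ contributes less than $1/R$. All such cliques together contribute less than $2^v/R<1/2$.

Otherwise $C$ contains a simplicial vertex. As $K$ is connected and $C\neq K$, it also contains a vertex which is not simplicial. The cycle of this vertex lies in $S$, so $C$ contributes at most $1/2$, with equality only if the cycle has length $2$. Simplicial vertices of distinct maximal cliques are nonadjacent, so the number $j$ of cliques of this kind is at most $\alpha(K)$.

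If $j\leq2\alpha(K)-3$, the total is less than $\alpha(K)-1$. The only other possibility is $j=\alpha(K)=2$. Then the two simplicial vertices form a maximal independent set of $K$, so the two cliques cover $K$. Hence there are no cliques of the first kind, and the total is at most $1$. Equality requires a cycle of length $2$, which proves the second statement.
\end{proof}

\subsection{Encoding the gluing}\label{SecEncoding}
\begin{lem}\label{ENCODING}
For given $\Omega$, $X$ and $\Delta$, at most $c^t\,t^{(\alpha-\varepsilon)t}$ pairs $(\pi|_\Delta,\tau)$ arise from singular actions.
\end{lem}
\begin{proof}
We describe the pair by $O(t)$ bits together with a list of \textit{records}. A record is a point of $\Omega$ or of $\Delta$, so it has at most $2^vt$ values. It suffices to use at most $(\alpha-\varepsilon)t$ records. The bits specify, for each $x\in\Omega$, the set $\Act(x)$, its long vertices, and the sets $\Omega_u$ containing $x$. They also specify the choices made below and the meaning of each record.

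\medskip
\textit{Step 1: the order and the levels.}
Choose $S_0\subseteq S$ with $|S_0|\geq2^{-v}|S|$ on which $\Act(x)$ is a constant set $A$. Order $V$ so that in each component of $A$ every vertex but the first has an earlier neighbour in $A$. Since $A$ is not a cluster, it has at most $\alpha-1$ components. Therefore
\begin{equation}\label{fewminima}
\text{at most $\alpha-1$ vertices of $A$ have no earlier neighbour in $A$.}
\end{equation}

For $u\in V$, consider the group generated by the $\tau_w$, where $w$ runs over the earlier neighbours of $u$. It preserves $\Omega_u$, and its orbits there are the \textit{short levels} of $u$. It also preserves the set of points of $\Omega$ at which $u$ is long, and its orbits there are the \textit{long levels} of $u$. The permutation $\tau_u$ permutes the short levels of $u$. A level of $u$ is \textit{anchored} if some earlier neighbour of $u$ is long at one of its points.

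\medskip
\textit{Step 2: the protected points.}
Given $P\subseteq S_0$, call a level $\Lambda$ of $u$ \textit{exceptional} if one of the following holds:
\begin{itemize}
\item[(i)] $|\Lambda|>L$;
\item[(ii)] $|\Lambda|\geq2$ and $\Lambda\subseteq P$;
\item[(iii)] $\Lambda$ is short, $\tau_u\Lambda\neq\Lambda$, and all the levels $\tau_u^i\Lambda$ meet $P$.
\end{itemize}
Let $e_1$, $e_2$, $e_3$ count the pairs $(u,\Lambda)$ of these three kinds. By Lemma \ref{OMEGA} and (\ref{constants}), $e_1\leq vt/L\leq\varepsilon_0|S|/4$. We claim that $P$ can be chosen so that
\begin{equation}\label{gain}
|P|-e_2-e_3\geq\varepsilon_0|S|.
\end{equation}

Put each point of $S_0$ into $P$ independently with probability $\rho\leq1/(4v)$. Then $\mathbb Ee_2\leq v\rho^2|S_0|\leq\rho|S_0|/4$. A level $\Lambda$ meets $P$ with probability at most $p(\Lambda)=\min(1,\rho|\Lambda\cap S_0|)$. For $x\in S_0$ and $u\in A$, let $n_u(x)$ be the number of points of $S_0$ in the level of $u$ through $x$. We have
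$$
\mathbb Ee_3\leq\sum_{u}\sum_{\Lambda\ \mathrm{short}}p(\Lambda)p(\tau_u\Lambda)\leq\sum_{u,\Lambda}p(\Lambda)^2
=\rho\sum_{x\in S_0}\sum_{u\in A}\min\Bigl(\rho\, n_u(x),\frac1{\rho\, n_u(x)}\Bigr).
$$
For every $s>0$ we have $\sum_{j\in\Z}\min(2^{-j}s,2^j/s)\leq4$. Hence the last double sum is at most $|S_0|/4$ for one of the values $\rho=2^{-j}/(4v)$, $1\leq j\leq16v$. For this value the left-hand side of (\ref{gain}) has expectation at least $\rho|S_0|/2\geq\varepsilon_0|S|$. This proves the claim, and we fix such a set $P$.

\medskip
\textit{Step 3: alignment.}
Consider a cycle of $\sigma_u$ along which $u$ is long and not simplicial. Choose a point $x$ on it, and record the tuple $(x_C)$, where $C$ runs over the maximal cliques of $\Act(x)$ containing $u$. Applying powers of $u$ inside $X$ gives the corresponding tuples for all points of the cycle. These cycles lie in $S$, so we use at most $2^vv|S|/R\leq\varepsilon_0|S|/4$ records. From now on, if $u$ is long at $x\in\Omega$, then one point $x_C$ with $u\in C$ determines all such points.

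\medskip
\textit{Step 4: one value for each level.}
We treat the vertices $u$ in order. At stage $u$ we determine the \textit{value} at every point $x$ of every level of $u$. On a short level the value is $\tau_ux$. On a long level it is the tuple of all $x_C$ with $u\in C$. In either case one record specifies the value.

The value at $x$ determines the value at $\tau_wx$ for every earlier neighbour $w$ of $u$, and hence on the whole level. On a short level this holds because $\tau_u$ and $\tau_w$ commute. On a long level, if $\tau_wx\neq x$, take a maximal clique $C$ of $\Act(x)$ containing $u$ and $w$. Then $(\tau_wx)_C=w\cdot x_C$, and Step 3 applies.

An anchored level needs no record. Indeed, let an earlier neighbour $w$ be long at its point $x$, and take $C\supseteq\{u,w\}$ as before. At stage $w$ we found $y_C$ for every point $y\in\Omega$ of this torus. If the level is long, this gives the value at $x$. If it is short, then $\tau_ux$ is the point $y$ with $y_C=u\cdot x_C$.

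\medskip
\textit{Step 5: marks and pointers.}
At stage $u$ we treat the levels one at a time. If a $\tau_u$-orbit of short levels contains a level $\Lambda_0$ disjoint from $P$, we treat this orbit in the order $\tau_u^{-1}\Lambda_0,\tau_u^{-2}\Lambda_0,\ldots,\Lambda_0$. Apart from this the order is arbitrary. An edge $\{y,\tau_wy\}$ is \textit{known} once the level of $w$ through $y$ has been treated.

On each exceptional level which is not anchored we spend one record. Let $\Lambda$ be neither exceptional nor anchored. If $|\Lambda|=1$, let $x$ be its point. Otherwise choose $x\in\Lambda\setminus P$ from which there starts no pointer labelled by an earlier neighbour of $u$. Pointers are defined in (b) below, and the existence of $x$ is checked afterwards. Now proceed as follows.
\begin{itemize}
\item[(a)] If $\Lambda$ is short, and $x$ is joined to $\tau_ux$ by a path of at most $RL$ known edges, write down the labels and directions of its steps. This takes $O(1)$ bits and no record.
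\item[(b)] Otherwise record the value at $x$, and \textit{mark} $x$ by $u$. If $\Lambda$ is short and $x\notin P$, also draw a \textit{pointer} labelled $u$ from $x$ to the first of the points $\tau_ux,\tau_u^2x,\ldots$ which is not in $P$.
\end{itemize}

We claim that the pointers never form a directed cycle of length at most $L$. Suppose that a pointer is drawn from $x\in\Lambda$. Then $\tau_u\Lambda\neq\Lambda$, since otherwise (a) would apply, as $|\Lambda|\leq L$. Because $\Lambda$ is not exceptional, its $\tau_u$-orbit contains a level disjoint from $P$, and so this orbit is treated in the order prescribed above. The pointer runs along at most $R$ edges of $\tau_u$, and it stops in $\Lambda_0$ at the latest. Hence all these edges except the first are already known. If the pointer closed a directed cycle of length at most $L$, then $\tau_ux$ would be joined to $x$ by at most $RL$ known edges, and (a) would apply. The claim follows.

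Now we can find $x$ when $|\Lambda|\geq2$. The set $\Lambda\setminus P$ is nonempty and has at most $L$ points. Start at one of them, and follow pointers labelled by earlier neighbours of $u$. We stay in $\Lambda\setminus P$, and by the claim we never return to a point. So we stop at a point with the required property.

After all the stages we know $\tau$, and we know $x_C$ for $x\in\Omega$ whenever $C$ contains a vertex long at $x$. If $x_C$ exists and all the vertices of $C$ are short at $x$, then its torus misses $S$. So $x$ is regular, and $C$ is a component of $\Act(x)$. By Lemma \ref{OMEGA}, $x$ lies in no level of any $u\in C$. In this case we record $x_C$, and mark $x$ by one vertex of $C$. The pair $(\pi|_\Delta,\tau)$ is now determined.

\medskip
\textit{Step 6: the number of records.}
The marks at any point $x$ form an independent set of $\Gamma$. Indeed, suppose that $x$ is marked by $u$ in (b), and also by an earlier neighbour $w$ of $u$. The level $\Lambda$ of $u$ is not anchored, so $w$ is short at $x$ and $\tau_wx\neq x$. Then $|\Lambda|\geq2$, so $x\notin P$. Hence a pointer labelled $w$ starts at $x$, contrary to the choice of $x$. The marks added at the end lie in separate components of $\Act(x)$ which carry no other marks. So every point has at most $\alpha$ marks.

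A point $x\in P$ can be marked by $u$ only if $\{x\}$ is a level of $u$ which is not anchored. Since $x\in S$, every $w$ which is short at $x$ satisfies $\tau_wx\neq x$. Thus $u$ has no earlier neighbour in $A$, and by (\ref{fewminima}) the point $x$ has at most $\alpha-1$ marks. By (\ref{gain}) and Lemma \ref{OMEGA}, the total number of records is at most
$$
\alpha t-|P|+e_1+e_2+e_3+\frac{\varepsilon_0|S|}4\leq\alpha t-\frac{\varepsilon_0|S|}{2}\leq(\alpha-\varepsilon)t.
$$
Lemma \ref{ENCODING} is proved.
\end{proof}

\subsection{Proof of Theorem \ref{SINGULAR}}
Fix $t$, the set $\Omega$, and the numbers
$$
m_C=|X_C\setminus\Delta|,\qquad d_C=|X_C\cap\Delta|.
$$
Number the points of each $X_C$ arbitrarily, so that every action is counted $\prod_C(m_C+d_C)!$ times. We choose $X$, then $\Delta$, then $\pi$ outside $\Delta$, and finally $(\pi|_\Delta,\tau)$.

Given $X$, the set $\Delta$ is determined by one point in each of its components and by $O(t)$ bits. Indeed, we can explore the components, stating for each neighbour of a visited point whether it lies in $\Delta$. Moreover,
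$$
\binom{|X|}{j}\leq\frac{(2^vn)^j}{j!}\leq e^t\Bigl(\frac{2^vn}{t}\Bigr)^j.
$$
By Lemma \ref{COMPONENTS} we need at most $(\alpha-1)t-1$ arbitrary starting points, and possibly one more which is counted by $\xi(X)$. So the number of possible sets $\Delta$ is at most
$$
c^t\Bigl(\frac nt\Bigr)^{(\alpha-1)t}\,\frac{1+\xi(X)}{n}.
$$

No generator from $C$ has a fixed point in $X_C$, and $m_C+d_C\leq n$. Apply Lemma \ref{ABELIAN}(c) to the squares of the generators, and then Lemma \ref{ABELIAN}(b). This gives a sequence $\eta_n\to0$, depending only on $\Gamma$, such that
$$
\frac1{\prod_C(m_C+d_C)!}\sum_X\frac{1+\xi(X)}{n}\leq\eta_n\prod_C\oD_{|C|}(m_C+d_C)\leq\eta_n\,c^t\,W(\mm).
$$

All points outside $\Omega$ are regular, so there are at most $\Phi_{n-t}(\mm)$ possibilities for $\pi$ outside $\Delta$. There are at most $c^t$ vectors $(d_C)$. By Lemma \ref{ENCODING}, the number of singular actions is at most
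$$
\eta_n\sum_{t=1}^n\binom nt\,c^t\Bigl(\frac nt\Bigr)^{(\alpha-1)t}t^{(\alpha-\varepsilon)t}\sum_{\mm}\Phi_{n-t}(\mm)W(\mm).
$$
By Theorem \ref{REGULAR} and (\ref{Mshift}), the inner sum is at most $c\,(e/n)^{\alpha t}M_n$. Also $\binom nt\leq(en/t)^t$. The powers of $n$ cancel, and we are left with
$$
\eta_nM_n\sum_{t\geq1}c^t\,t^{-\varepsilon t}=o(M_n).
$$
Theorem \ref{SINGULAR} is proved. \qed

\section{A formula for the subgroup growth}
\begin{thm}\label{MAIN}
For every nonempty finite graph $\Gamma$,
$$
h_n(A_\Gamma)\sim\nu\,(n!)^\alpha N_{k_1}(n)\cdots N_{k_\alpha}(n),
$$
and the proportion of actions supported on an optimal cluster tends to $1$. If $\alpha\geq2$, then the proportion of transitive actions tends to $1$, and
$$
s_n(A_\Gamma)\sim\nu\,n\,(n!)^{\alpha-1}N_{k_1}(n)\cdots N_{k_\alpha}(n).
$$
\end{thm}
\begin{proof}
A regular action with a pure vector $\mm$ is supported on an optimal cluster. By Theorems \ref{REGULAR} and \ref{SINGULAR}, there are $o(M_n)$ other actions. Exactly $M_n$ actions are supported on a given optimal cluster $U$. An action supported on two distinct optimal clusters kills some $u\in U$. If the component of $u$ has size $k$, this condition multiplies the count by $N_{k-1}(n)/N_k(n)$ for $k\geq2$, and by $1/n!$ for $k=1$. Both factors tend to zero, so $h_n(A_\Gamma)\sim\nu M_n$.

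Let $\alpha\geq2$. An intransitive action has an invariant set of size $j$, where $1\leq j\leq n/2$. So the number of such actions is at most
$$
\sum_{1\leq j\leq n/2}\binom nj h_j(A_\Gamma)h_{n-j}(A_\Gamma)\leq cM_n\sum_{1\leq j\leq n/2}\binom nj^{1-\alpha}N_{k_1}(j)\cdots N_{k_\alpha}(j).
$$
Each term of the last sum tends to zero, and is at most $2^{-j}e^{o(j)}$. By dominated convergence the sum tends to zero. Dividing the number of transitive actions by $(n-1)!$ completes the proof.
\end{proof}

\section{Random subgroups}
Let $\alpha\geq2$, and let $H_n$ be a uniformly random subgroup of index $n$ in $A_\Gamma$. It is the stabilizer of the point $1$ in a uniformly random transitive action. By Theorem \ref{MAIN} and its proof, the law of this action is within $o(1)$, in total variation, of the following model. Choose an optimal cluster $U=C_1\cup\ldots\cup C_\alpha$ uniformly. Choose independent uniform actions of $\Z^{C_1},\ldots,\Z^{C_\alpha}$ on $[n]$, and let the other generators act trivially.

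\subsection{The limit law}
We give the set of subgroups of $A_\Gamma$ the topology induced from $\{0,1\}^{A_\Gamma}$.
\begin{thm}\label{LIMIT}
The subgroups $H_n$ converge in law to $\ker r_U$, where $U$ is a uniformly random optimal cluster. In particular, they converge to the trivial subgroup if and only if $\Gamma$ is a disjoint union of cliques.
\end{thm}
\begin{proof}
Work in the model with $U$ fixed. The kernel of $r_U$ acts trivially. It remains to show that a nonempty reduced word $g_l\cdots g_1$ in the free product fixes the point $1$ with probability $o(1)$.

Sample the actions of the factors on separate sets, and transport them to $[n]$ by independent uniform bijections. By Lemma \ref{ABELIAN}(c), each $g_i$ fixes $o(n)$ points with probability tending to $1$. Follow the trajectory of $1$, revealing the bijections only when needed. Suppose that its points so far are distinct. Consecutive letters belong to different factors, so the position of the current point in the next factor is uniform among $n-O(1)$ unrevealed positions. With probability $1-o(1)$ the next letter moves it to another unrevealed position, and the label of that position is a new point. Hence the trajectory returns to $1$ with probability $o(1)$.
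\end{proof}

\subsection{Betti numbers}
Let $E\subseteq V\setminus U$ be a clique, possibly empty. Denote by $U_E$ the set of vertices of $U$ adjacent to all the vertices of $E$. It is a cluster, and we let $j(E)$ be its number of components. Set
$$
B_p(U)=\#\{E:\ |E|=p,\ j(E)=0\}+\sum_{|E|=p-1}\max\bigl(j(E)-1,0\bigr).
$$
\begin{thm}\label{BETTI}
The numbers $n^{-1}\dim H_p(H_n;\Q)$, $p\geq1$, converge jointly in law to the numbers $B_p(U)$, where $U$ is a uniformly random optimal cluster. In particular, $n^{-1}\dim H_1(H_n;\Q)\to\alpha-1$ in probability.
\end{thm}
\begin{proof}
The Salvetti complex, which has one $p$-cell for each clique of size $p\geq0$, is a classifying space for $A_\Gamma$, see \cite{Charney}. The cellular chain complex of the cover defined by an action $\sigma$ is
$$
\bigoplus_{|C|=p}\Q^n\otimes C,\qquad\partial(f\otimes C)=\sum_{u\in C}\pm(\sigma_u-1)f\otimes(C\setminus\{u\}).
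$$
In the model $\sigma_u=1$ for $u\notin U$. So the complex splits according to $E=C\setminus U$, and the summand of $E$ is the corresponding complex for $U_E$, shifted by $|E|$.

If $j(E)=0$, the complex for $U_E$ is $\Q^n$ in degree zero. Otherwise it computes the homology of an $n$-sheeted cover of a wedge of $j(E)$ topological tori. By Lemma \ref{ABELIAN}(c), every generator from $U$ has $o(n)$ cycles with probability tending to $1$. Then the preimage of each torus has $o(n)$ components, and all Betti numbers of the cover other than the first are $o(n)$. The Euler characteristic is $(1-j(E))n$, so the first Betti number is $(j(E)-1)n+o(n)$. Summing over $E$ gives $B_p(U)$.

Finally, every vertex outside $U$ has a neighbour in $U$, since $U$ is full. Hence $B_1(U)=j(\emptyset)-1=\alpha-1$.
\end{proof}

\end{document}
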